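\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nut}{\nu^{(T)}}
\newcommand{\nup}{\nu^{(P)}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the shape theorem for random tanglegrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tanglegram is a pair of rooted binary trees whose leaves are matched one to one. Konvalinka and Wagner proved that the two trees of a random tanglegram of size $n$ are within total variation distance $O(n^{-1/2})$ of two independent random plane binary trees. We give a short, self-contained proof that rests on one crude count of tree automorphisms and needs no enumeration of tanglegrams. It also shows that the two distributions agree up to a constant factor on every event, which removes the additive error terms from the original theorem.
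\end{abstract}

\maketitle

\section{Introduction}

Informally, one draws a tanglegram by placing two rooted binary trees face to face and pairing off the leaves of one with the leaves of the other. Drawings that differ only in the order of the children at some vertices are identified.

Here are the formal definitions. A \emph{binary tree} is a rooted tree in which every vertex is either a \emph{leaf} or an \emph{internal vertex} with two unordered children. We write $\B_n$ for the set of binary trees with $n$ leaves, one from each isomorphism class. Ordering the children at every internal vertex gives a \emph{plane binary tree}; there are $C_n = \frac1n\binom{2n-2}{n-1}$ of these with $n$ leaves. A \emph{cherry} is a pair of sibling leaves, and $c(B) \le n/2$ is the number of cherries of $B \in \B_n$. The group $A(B)$ of root-preserving automorphisms of $B$ acts faithfully on the leaves. Given $B_1,B_2 \in \B_n$, the group $A(B_1) \times A(B_2)$ acts by $v \mapsto g_2 v g_1^{-1}$ on the bijections $v$ from the leaves of $B_1$ to the leaves of $B_2$. Its orbits are the \emph{tanglegrams} of \emph{size} $n$ with \emph{halves} $B_1$ and $B_2$.

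Biologists use tanglegrams to compare phylogenetic trees, see \cite{matsen}. Billey, Konvalinka and Matsen \cite{billey} expressed the number $t_n$ of tanglegrams of size $n$ as a sum over the partitions of $n$ into powers of two, and deduced that
\begin{equation}\label{eq:asymp}
t_n = n!\, \Big( \frac{C_n}{2^{n-1}} \Big)^2 \big( e^{1/8} + O(n^{-1}) \big).
\end{equation}
Their key step is a product formula for the number of leaf-labelled trees fixed by a permutation, for which Fusy \cite{fusy} later found a bijective proof.

Konvalinka and Wagner \cite{kw} described the typical shape of a tanglegram by comparing two probability measures on $\B_n^2$. One is the law $\nut_n$ of the halves of a uniformly random tanglegram of size $n$. The other is the law $\nup_n$ of two independent uniformly random plane binary trees with $n$ leaves, with the order of children forgotten. Their total variation distance is
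$$d(\nut_n,\nup_n) = \max_{S \subseteq \B_n^2} \big|\nut_n(S) - \nup_n(S)\big| = \frac12 \sum_{B_1,B_2} \big|\nut_n(B_1,B_2) - \nup_n(B_1,B_2)\big|.$$
The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
We have $d(\nut_n,\nup_n) = O(n^{-1/2})$. In addition, there is an absolute constant $M$ such that
\begin{equation}\label{eq:compare}
\nut_n(S) \le M \nup_n(S) \quad \text{and} \quad \nup_n(S) \le M \nut_n(S)
\end{equation}
for all $n \ge 1$ and all $S \subseteq \B_n^2$.
\end{theorem}

This is \cite[Theorem 1]{kw}, except that there each inequality in~\eqref{eq:compare} has an extra term $O(n^{-1})$ on the right. The proof in \cite{kw} imports~\eqref{eq:asymp} from \cite{billey}, along with an estimate that disposes of the automorphisms of order greater than two. It then bounds the number of involutions of each cycle type by an induction on generating polynomials and an injection. The resulting sum is estimated in three ranges and evaluated asymptotically, and trees with few cherries are treated separately.

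None of these steps is needed below. We show that the density of $\nut_n$ with respect to $\nup_n$ takes nearly the same value at any two pairs of trees with nearly the same numbers of cherries. We never have to find that value, so a very wasteful count of automorphisms is enough.

Several ingredients have appeared before. Our starting identity is a form of the double coset count in \cite{billey}. The insight that cherries govern the problem, and the use of their variance at the end, come from \cite{kw}. The closest precedent for our estimates is a note by Eberhard \cite{eberhard} on Sylow $2$-subgroups of symmetric groups, which are the automorphism groups of certain forests of complete binary trees. He describes an automorphism by the vertices that we call pivots, saves a factor of $n$ when it is not a product of cherry swaps, and sums against a lower bound for the size of its conjugacy class. Lemmas~\ref{lem:count}--\ref{lem:key} have the same pattern. They differ in that the trees are arbitrary, the count needs no sum over heights and no division into ranges, and only some of the cherries need be set aside. The last feature is what allows us to compare two pairs of trees directly.

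Section~\ref{sec:proof} contains the whole proof and uses no result from the papers just mentioned. In Section~\ref{sec:conseq}, one further computation yields the density itself, formula~\eqref{eq:asymp}, and the leading constant of the total variation distance.

\section{Proof of the main result}\label{sec:proof}

We begin with a formula for the density. For $g_1 \in A(B_1)$ and $g_2 \in A(B_2)$, let $p(g_1,g_2)$ be the proportion of the $n!$ bijections $v$ between the leaf sets that satisfy $vg_1 = g_2v$, and put
$$W = W(B_1,B_2) = \sum_{g_1 \in A(B_1)} \sum_{g_2 \in A(B_2)} p(g_1,g_2).$$
By Burnside's lemma, there are $n!\,W/(|A(B_1)||A(B_2)|)$ tanglegrams with halves $B_1$ and $B_2$. On the other hand, $A(B)$ acts freely on the $2^{n-1}$ ways of ordering the children in $B$, and the orbits are the plane trees of shape $B$. Thus $\nup_n(B_1,B_2) = (2^{n-1}/C_n)^2/(|A(B_1)||A(B_2)|)$. Writing $\E$ for expectation over independent uniformly random plane binary trees with $n$ leaves, we conclude that
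\begin{equation}\label{eq:density}
t_n = n!\, \Big( \frac{C_n}{2^{n-1}} \Big)^2\, \E W \qquad \text{and} \qquad \frac{\nut_n(B_1,B_2)}{\nup_n(B_1,B_2)} = \frac{W(B_1,B_2)}{\E W}.
\end{equation}
So our task is to show that $W$ is bounded and concentrated.

Call an internal vertex a \emph{pivot} of $g \in A(B)$ if $g$ fixes it and exchanges its two children, and hence its two branches. Every proper descendant of a pivot is moved by $g$. Conversely, every moved vertex descends from a pivot, namely its nearest fixed ancestor. The subtrees rooted at the pivots are therefore disjoint, and $g$ is the identity outside them.

Choose one branch at each pivot, and let $L$ be the set of leaves in the chosen branches. The set of leaves moved by $g$ is the disjoint union of $L$ and $g(L)$. We call $s = |L|$ the \emph{weight} of $g$, so that $g$ moves exactly $2s$ leaves. Each pivot contributes at least one leaf to $L$. Hence $g$ has at most $s$ pivots, and if it has exactly $s$, then it merely swaps the leaves of $s$ cherries.

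\begin{lemma}\label{lem:count}
Mark all but $u$ of the cherries of $B \in \B_n$, and let $H$ be the subgroup of $A(B)$ generated by the swaps of the marked cherries. For $1 \le s \le n/2$, the number of elements of weight $s$ is at most $4^s (s+u) \binom{n}{s-1}$ in $A(B) \setminus H$, and at most $4^s n \binom{n}{s-1}$ in $A(B)$.
\end{lemma}

\begin{proof}
An element $g \notin H$ of weight $s$ has either fewer than $s$ pivots, or exactly $s$ pivots one of which is the parent of an unmarked cherry. As $B$ has $n-1$ internal vertices, the number of possible pivot sets is at most
$$\sum_{j=0}^{s-1} \binom{n}{j} + u \binom{n}{s-1} \le (s+u) \binom{n}{s-1}.$$
Fix such a set. The subtrees rooted at the pivots have $2s$ leaves in total, and thus fewer than $2s$ internal vertices. Once the image of an internal vertex is known, there are at most two ways to map its children. Working down from the pivots, we get at most $4^s$ possibilities for $g$, which proves the first bound. For the second, mark no cherries: then $H$ is trivial and $s + u \le n$.
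\end{proof}

Next we bound the individual terms of $W$.

\begin{lemma}\label{lem:prob}
If $g_1$ and $g_2$ have different weights, then $p(g_1,g_2) = 0$. If both have weight $s$, then $p(g_1,g_2) \le 1/\big(s!\binom{n}{2s}\big)$.
\end{lemma}

\begin{proof}
A bijection $v$ with $vg_1 = g_2v$ maps the fixed leaves of $g_1$ onto those of $g_2$, so the weights must agree. Let $L$ be the set chosen above for $g_1$. There are at most $(n-2s)!$ choices for $v$ on the fixed leaves, and then at most $(2s)!/s!$ choices on $L$. The relation $v(g_1x) = g_2v(x)$ determines $v$ on the remaining set $g_1(L)$. Dividing by $n!$ gives the claim.
\end{proof}

Now mark $k_1$ cherries of $B_1$ and $k_2$ cherries of $B_2$, and let $H_1$ and $H_2$ be the corresponding subgroups. As a permutation group, $H_i$ is generated by $k_i$ disjoint transpositions of an $n$-element set, so it is determined by $n$ and $k_i$ up to renaming the leaves. Consequently, the partial sum
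$$w_n(k_1,k_2) = \sum_{g_1 \in H_1} \sum_{g_2 \in H_2} p(g_1,g_2)$$
\emph{does not depend on the trees}. The rest of $W$ is small when few cherries are unmarked:

\begin{lemma}\label{lem:key}
There is an absolute constant $K$ with the following property. If $B_1,B_2 \in \B_n$, $0 \le k_i \le c(B_i)$ for $i=1,2$, and $u = c(B_1) - k_1 + c(B_2) - k_2$, then
$$0 \le W(B_1,B_2) - w_n(k_1,k_2) \le \frac{K(1+u)}{n}.$$
\end{lemma}

\begin{proof}
The difference is the sum of $p(g_1,g_2)$ over the pairs with $g_1 \notin H_1$ or $g_2 \notin H_2$. Such a pair contributes only if $g_1$ and $g_2$ have a common weight $s$, and then $1 \le s \le n/2$. By Lemma~\ref{lem:count}, there are at most $16^s (2s+u)\, n \binom{n}{s-1}^2$ such pairs for each $s$. We have the standard inequalities
$$\binom{n}{s-1} = \frac{s}{n-s+1} \binom{n}{s} \le \frac{2s}{n} \Big( \frac{en}{s} \Big)^s \qquad \text{and} \qquad \binom{n}{2s} \ge \Big( \frac{n}{2s} \Big)^{2s},$$
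as well as $2s+u \le 2s(1+u)$. So by Lemma~\ref{lem:prob}, the difference is at most
$$\sum_{1 \le s \le n/2} \frac{16^s (2s+u)\, n \binom{n}{s-1}^2}{s! \binom{n}{2s}} \le \frac{1+u}{n} \sum_{s \ge 1} \frac{8s^3 (8e)^{2s}}{s!}.$$
The last series converges, and we take $K$ to be its sum.
\end{proof}

We need just one fact about random trees. It is classical (cf.~\cite[Example III.14]{flajolet}), and we include a proof for completeness.

\begin{lemma}\label{lem:variance}
The number $c$ of cherries in a uniformly random plane binary tree with $n$ leaves satisfies $\Var c \le n/2$.
\end{lemma}

\begin{proof}
For $n \le 3$, $c$ is constant, so let $n \ge 4$. Contracting cherries to leaves is a bijection from plane binary trees with $n$ leaves and $r$ distinguished cherries to those with $n-r$ leaves, $r$ of them distinguished. Hence $\E \binom{c}{r} = \binom{n-r}{r} C_{n-r}/C_n$ for $r = 1,2$. Since $C_{n-1}/C_n = n/(4n-6)$, this gives
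$$\E c = \frac{n(n-1)}{4n-6} \ge \frac{n}{4} \qquad \text{and} \qquad \E\big(c(c-1)\big) = \frac{n(n-1)(n-2)(n-3)}{(4n-6)(4n-10)} \le \frac{n^2}{16}.$$
Therefore $\Var c = \E(c(c-1)) - (\E c)^2 + \E c \le \E c \le n/2$.
\end{proof}

The two parts of the theorem now come from two choices of $k_1,k_2$ in Lemma~\ref{lem:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take $k_1 = k_2 = 0$. Since $w_n(0,0) = 1$ and $u \le n$, we get $1 \le W \le M$ for every pair of trees, where $M = 1+2K$. The density $W/\E W$ in~\eqref{eq:density} thus lies between $1/M$ and $M$, which proves~\eqref{eq:compare}.

Next let $(B_1,B_2)$ and $(B_1',B_2')$ be independent samples from $\nup_n$, and let $W$ and $W'$ be the corresponding values. Apply Lemma~\ref{lem:key} to both pairs with $k_i = \min(c(B_i),c(B_i'))$. The term $w_n(k_1,k_2)$ is the same for both, so
$$|W - W'| \le \frac{K}{n} \Big( 1 + |c(B_1) - c(B_1')| + |c(B_2) - c(B_2')| \Big).$$
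By Lemma~\ref{lem:variance}, $\E|c(B_i) - c(B_i')| \le (2\Var c)^{1/2} \le \sqrt{n}$. Using~\eqref{eq:density}, the bound $\E W \ge 1$ and Jensen's inequality, we arrive at
\[
2\,d(\nut_n,\nup_n) = \frac{\E|W - \E W|}{\E W} \le \E|W - W'| \le \frac{K(1+2\sqrt{n})}{n} = O(n^{-1/2}). \qedhere
\]
\end{proof}

\section{Consequences of the proof}\label{sec:conseq}

The value of $w_n$ played no role above. Computing it, and marking all cherries in Lemma~\ref{lem:key}, gives more precise information. The exponential in the next statement already occurs in \cite[Lemma 3]{kw}, as the contribution of the automorphisms of order at most two when both trees have linearly many cherries.

\begin{corollary}\label{cor:density}
Formula~\eqref{eq:asymp} holds, and uniformly over all $(B_1,B_2) \in \B_n^2$,
$$\frac{\nut_n(B_1,B_2)}{\nup_n(B_1,B_2)} = \exp\Big( \frac{2c(B_1)c(B_2)}{n^2} - \frac18 \Big) + O(n^{-1}).$$
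\end{corollary}

\begin{proof}
Write $c_i = c(B_i)$, $m = \min(c_1,c_2)$ and $X = 2c_1c_2/n^2 \in [0,\frac12]$. If $g_1$ and $g_2$ each swap $s$ cherries, then $p(g_1,g_2) = 2^s s!\,(n-2s)!/n!$. There are $\binom{c_1}{s}\binom{c_2}{s}$ such pairs, so
$$w_n(c_1,c_2) = \sum_{s=0}^{m} \frac{2^s}{s!}\, q_s, \qquad \text{where} \quad q_s = \prod_{j=0}^{s-1} \frac{c_1-j}{n-2j} \cdot \frac{c_2-j}{n-2j-1}.$$
Each of the $2s$ fractions in $q_s$ has the form $r = (c_i-j)/(n-\ell)$ with $0 \le j \le \ell < 2s$, and lies in $[0,1]$ because $n-2j \ge 2(c_i-j) \ge c_i-j+1$. Hence $|r - c_i/n| = |\ell r - j|/n \le 2s/n$. Replacing the fractions by $c_i/n$ one at a time, we find that
$$\big|q_s - (c_1c_2/n^2)^s\big| \le 4s^2/n.$$
This remains true for $s > m$ if we set $q_s = 0$, since then $(c_1c_2/n^2)^s \le m/n < s/n$. Multiplying by $2^s/s!$ and summing gives $w_n(c_1,c_2) = e^X + O(n^{-1})$. By Lemma~\ref{lem:key} with $u=0$, also $W = e^X + O(n^{-1})$, uniformly in the trees.

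Now put $y_i = c_i/n - \frac14$, so that
\begin{equation}\label{eq:expand}
X - \tfrac18 = \tfrac12(y_1+y_2) + 2y_1y_2.
\end{equation}
Under $\nup_n$, the $y_i$ are independent, and both $\E y_i$ and $\E y_i^2$ are $O(n^{-1})$ by Lemma~\ref{lem:variance} and its proof. The first two moments of $X - \frac18$ are therefore $O(n^{-1})$, and Taylor's theorem yields $\E W = e^{1/8} + O(n^{-1})$. Both assertions now follow from~\eqref{eq:density}.
\end{proof}

\begin{remark}
The constant $M$ produced in Section~\ref{sec:proof} is enormous. Corollary~\ref{cor:density} shows that it can be replaced by $e^{3/8} + O(n^{-1})$ in the first inequality of~\eqref{eq:compare} and by $e^{1/8} + O(n^{-1})$ in the second.
\end{remark}

Konvalinka and Wagner noted that the order $n^{-1/2}$ cannot be improved \cite[Remark 1]{kw}. To identify the constant, we quote the central limit theorem for the number $c$ of cherries in a random plane binary tree: $(c - n/4)/\sqrt{n}$ converges in law to a centred normal variable of variance $\frac1{16}$, see \cite[Example IX.25]{flajolet}.

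\begin{corollary}
As $n \to \infty$, we have $d(\nut_n,\nup_n) \sim \dfrac{1}{8\sqrt{\pi n}}$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:density}, equation~\eqref{eq:expand} and the moment bounds that follow it give
$$d(\nut_n,\nup_n) = \tfrac12\, \E\big|e^{X-1/8} - 1\big| + O(n^{-1}) = \tfrac14\, \E|y_1+y_2| + O(n^{-1}).$$
The variable $\sqrt{n}\,(y_1+y_2)$ has bounded second moment and converges in law to a centred normal variable of variance $\frac18$. The mean of its absolute value therefore tends to $1/(2\sqrt{\pi})$.
\end{proof}

\end{document}
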